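# The large mass limit of the Yang–Mills–Higgs energy for every compact semisimple gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parise, Pigati and Stern proved that the SU(2) Yang–Mills–Higgs energy on a trivial bundle Γ-converges to codimension-three area, assuming that the length of the Higgs field converges sufficiently fast. We remove the rate assumption and prove Γ-convergence for every compact connected semisimple group, every principal bundle and every symmetry breaking. The limit is a weighted sum of masses of integral cycles, one for each broken simple root. We also give a rate of approximation by integral cycles and identify the diffuse terms in the limit. Finally, explicit minimizers give negative answers to three questions of Parise, Pigati and Stern.

## 1. Introduction

Let $M$ be a compact connected oriented Riemannian manifold of dimension $n\ge3$, possibly with boundary. Let $G$ be a compact connected semisimple Lie group, with an invariant inner product on $\mathfrak g$, and let $P\to M$ be a principal $G$-bundle. A *pair* $(\Phi,A)$ consists of a smooth section of $\operatorname{ad}P$ and a smooth connection. Put
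$$
e_\epsilon=\epsilon^{-1}|d_A\Phi|^2+\epsilon|F_A|^2,\qquad E_\epsilon=\int_Me_\epsilon,\qquad Z=2\langle d_A\Phi\wedge F_A\rangle .
$$
A form $Z$ is identified with the current $\zeta\mapsto\int Z\wedge\zeta$. Currents and measures are considered in the interior of $M$.

A *cycle* is an integer rectifiable $(n-3)$-current $T$ of finite mass with no boundary in the interior. Its weight measure is $|T|$. Its *class* $[T]\in H^3(M;\mathbb Z)$ is its Poincaré–Lefschetz dual, represented by the intersection cocycle $Q\mapsto Q\cdot T$.

### 1.1 Known results

Take $G=\mathrm{SU}(2)$, $\mathfrak g=\operatorname{Im}\mathbb H$, and $P$ trivial. Parise, Pigati and Stern [PPS, Theorem 1.2] consider pairs with $\epsilon_j\to0$, bounded energy, and
$$
\int_M(1-|\Phi_j|)^2=o(\epsilon_j). \tag{1.1}
$$
They prove that $Z_j$ subconverges to $4\pi T$ for a cycle $T$, and that the limiting energy measure is at least $4\pi|T|$. They construct recovery sequences when $[T]=0$ [PPS, Theorem 1.4]. They also show, by an abelian example, that without (1.1) the limit of $Z_j$ need not be rectifiable.

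Fadel and Oliveira [FO] extended the compactness theorem to fixed nontrivial bundles and to $\mathrm{SO}(3)$, retaining the largeness hypothesis. Li [L1] and Fadel–Oliveira [FO] obtain calibrated limits of $G_2$ and Calabi–Yau monopoles on asymptotically conical manifolds with fixed topological data. Badran [Ba] constructs critical points concentrating on prescribed nondegenerate minimal submanifolds.

These results all concern groups of rank one. I know of no earlier Γ-convergence theorem for $E_\epsilon$ in higher rank, or without (1.1).

### 1.2 The charges

Fix a Cartan subalgebra $\mathfrak t$. We regard roots as vectors $\alpha\in\mathfrak t$, so that $X\in\mathfrak t$ acts on the root space by $i\langle\alpha,X\rangle$. Let $\alpha_k$ be the simple roots and $\alpha_k^\vee=2\alpha_k/|\alpha_k|^2$ the coroots. Let $\varpi_k$ be the fundamental weights, so that $\langle\varpi_k,\alpha_l^\vee\rangle=\delta_{kl}$. Each $X\in\mathfrak g$ is conjugate to a unique point $q(X)$ of the closed chamber $\sum_k\mathbb R_{\ge0}\varpi_k$.

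Fix a nonzero $\xi=\sum m_k\varpi_k$ in this chamber, and set
$$
I=\{k:m_k>0\},\qquad \mathfrak z=\operatorname{span}\{\varpi_k:k\in I\},\qquad \mathcal O=\operatorname{Ad}_G\xi,\qquad \rho=\operatorname{dist}(\cdot,\mathcal O).
$$
From now on $k$ ranges over $I$. The element $\xi$ is *regular* if $\mathfrak z=\mathfrak t$.

The stabilizer of $\xi$ is connected and fixes $\mathfrak z$. Thus for $\eta\in\mathfrak z$ we can define $p_\eta:\mathcal O\to\mathfrak g$ by $p_\eta(\operatorname{Ad}_\gamma\xi)=\operatorname{Ad}_\gamma\eta$.

Fix $r>0$ such that the nearest point projection $\Pi$ onto $\mathcal O$ is smooth on $\{\rho<4r\}$. Fix a cutoff $0\le\chi\le1$ equal to $1$ on $[0,2r]$ and to $0$ on $[3r,\infty)$. Then
$$\psi_\eta=\chi(\rho)\,p_\eta\circ\Pi:\mathfrak g\to\mathfrak g$$
is smooth, equivariant, compactly supported and linear in $\eta$. Define a $\mathfrak z$-valued two-form $b$ and the *charge forms* $J_k$ by
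$$
\langle b,\eta\rangle=\langle\psi_\eta(\Phi),F_A\rangle,\qquad b_k=\langle b,\varpi_k\rangle,\qquad J_k=\frac1{2\pi}\,db_k .
$$
With a bar denoting the mean over $M$, define also
$$
f_\epsilon=\epsilon^{-1/2}\operatorname{pr}_{\mathfrak z}\big(q(\Phi)-\overline{q(\Phi)}\big),\qquad h_\epsilon=\epsilon^{1/2}b .
$$

The orbit $\mathcal O$ is simply connected, and §2.1 fixes an isomorphism $\pi_2(\mathcal O)\cong\mathbb Z^I$. Let $\mathfrak o_k\in H^3(M;\mathbb Z)$ be the components of the primary obstruction to a section of $P\times_G\mathcal O$. They vanish if $P$ is trivial. For $\mathrm{SO}(3)$ the obstruction is the Euler class of $\operatorname{ad}P$.

### 1.3 New results

**Theorem A (approximation by cycles).** Suppose that $0<\epsilon\le1$, $E_\epsilon(\Phi,A)\le\Lambda$ and $\overline{\rho(\Phi)}\le r/2$. Then there are cycles $T_k^\epsilon$ with $[T^\epsilon_k]=\mathfrak o_k$ such that, for all test forms $\zeta$,
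$$
\mathbb M(T_k^\epsilon)\le C,\qquad \Big|\int_MJ_k\wedge\zeta-T_k^\epsilon(\zeta)\Big|\le C\epsilon^{1/(n-2)}\|d\zeta\|_\infty .
$$
The constant $C$ is independent of $\epsilon$, of the pair and of $P$.

**Theorem B (compactness and lower bound).** Suppose that $\epsilon_j\to0$ and
$$
E_{\epsilon_j}(\Phi_j,A_j)\le\Lambda,\qquad \int_M\rho(\Phi_j)\to0. \tag{1.2}
$$
Along a subsequence the following hold.

1. $J_k(\Phi_j,A_j)$ converges to a cycle $T_k$ with $[T_k]=\mathfrak o_k$.
2. $f_{\epsilon_j}\rightharpoonup f$ in $H^1$, and $h_{\epsilon_j}\rightharpoonup h$ in $L^2$ with $dh=0$. The energy measures converge to a measure
$$
\mu\ \ge\ 4\pi\sum_km_k|T_k|+(|df|^2+|h|^2)\operatorname{vol}.
$$
3. If $\xi$ is regular, then
$$Z_j\to4\pi\sum_km_kT_k+2\langle df\wedge h\rangle.$$
For arbitrary $\xi$, if $\int\rho(\Phi_j)^2=o(\epsilon_j)$, then $Z_j\to4\pi\sum_km_kT_k$.

The second condition in (1.2) only specifies the vacuum. By the Poincaré inequality for $q(\Phi_j)$, any sequence of bounded energy with $\|\Phi_j\|_{L^1}$ bounded away from $0$ and $\infty$ satisfies it for some $\xi$, along a subsequence.

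**Theorem C (recovery).** Let $T_k$ be cycles with $[T_k]=\mathfrak o_k$. Let $f\in H^1(M;\mathfrak z)$ have mean zero, and let $h=da$ for a $\mathfrak z$-valued one-form $a$ of class $H^1$. There are pairs $(\Phi_\epsilon,A_\epsilon)$ with $\int\rho(\Phi_\epsilon)\to0$, $J_k\to T_k$, $f_\epsilon\rightharpoonup f$, $h_\epsilon\rightharpoonup h$, and
$$
E_\epsilon(\Phi_\epsilon,A_\epsilon)\to4\pi\sum_km_k\mathbb M(T_k)+\int_M\big(|df|^2+|h|^2\big).
$$
Suppose also that $f=0$, that $U\ge0$ is a continuous invariant function vanishing on $\mathcal O$, and that $0\le c_\epsilon=o(\epsilon^{-3})$. Then we can arrange that $c_\epsilon\int U(\Phi_\epsilon)\to0$.

Theorems B and C give the following at once.

**Corollary.** With respect to convergence of the charges and of $\int\rho(\Phi)$ to zero, $E_\epsilon$ Γ-converges to the functional
$$4\pi\sum_km_k\mathbb M(T_k),\qquad [T_k]=\mathfrak o_k.$$
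If moreover $U\ge\rho^2$ and $1\ll c_\epsilon\ll\epsilon^{-3}$, then $E_\epsilon+c_\epsilon\int U(\Phi)$ has the same Γ-limit, with compactness and with no side condition.

For $\mathrm{SU}(2)$ and $\xi=\mathbf i$ we have $m_1=1$ and $\rho(\Phi)=|1-|\Phi||$, so these results contain [PPS, Theorems 1.2 and 1.4]. Already in this case they give more:

- Hypothesis (1.1) is removed, and its failure changes the limit of $Z_j$ by exactly $2\,df\wedge h$.
- Theorem A provides a rate and determines the integral class.
- The range $\epsilon^{-1}\ll c_\epsilon\ll\epsilon^{-2}$ of [PPS, Remark 1.5] is enlarged at both ends.

If $H^2(M;\mathbb R)=0$, Theorems B and C determine the joint Γ-limit in $(T,f,h)$. I do not determine that joint limit at non-exact $h$.

In higher rank the Bogomolny inequality $|Z|\le e_\epsilon$ is insufficient. It detects only $\sum m_kT_k$, in which charges of different types can cancel. Lemma 4 below overcomes this.

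Our last result shows that the inequality in Theorem B can be strict even for minimizers.

**Theorem D.** Let $G=\mathrm{SU}(2)$ and let $P$ be trivial. In each case below there are a Riemannian $n$-ball $M$, an oriented $(n-3)$-disc $\Sigma\subset M$, and pairs minimizing $E_\epsilon$ for their boundary values, such that
$$
|\Phi_\epsilon|<1,\qquad E_\epsilon\le C,\qquad \int_M(1-|\Phi_\epsilon|)^2\le C\epsilon^2,\qquad Z\to4\pi\Sigma,
$$
with the stated additional property.

(a) For $n\ge5$, the limit measure $\mu$ is not of the form $|V|+|h|^2\operatorname{vol}$ with $V$ a stationary rectifiable $(n-3)$-varifold.

(b) For $n\ge4$, $M$ is Euclidean, $\Sigma$ is flat, and $\mu=4\pi\theta\,\mathcal H^{n-3}\llcorner\Sigma$ for any prescribed real $\theta>1$.

(c) The pairs are $G_2$ monopoles in flat $\mathbb R^7$, or Calabi–Yau monopoles in flat $\mathbb C^3$, and $\Sigma$ is not calibrated.

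Parts (a) and (b) answer Questions 1.9 and 1.10 of [PPS] negatively. Part (c) does the same for the last part of Question 1.7. It is local, and so is consistent with [L1, FO].

Question 1.9 asks that $\int(1-|\Phi_\epsilon|)^2$ vanish "sufficiently fast". Our rate is the fastest one compatible with $T\neq0$. Indeed, critical pairs satisfy $\Delta|\Phi|^2=2|d_A\Phi|^2$, so the rate $o(\epsilon^2)$ forces $\epsilon^{-1}|d_A\Phi|^2\to0$ in $L^1_{\rm loc}$.

**Sources of ideas.** Discretization on grids follows [ABO, PPS], with averaging as in the deformation theorems of [F2, Wh]. A truncated SU(2) charge form also appears in [L2]. Monopoles attached to simple roots are Weinberg's fundamental monopoles [We]. Theorem D uses a Euclidean version of the Julia–Zee dyon [JZ] and the calibration argument for instantons [Ti]. Small variations of the same phase parameter occur in [Ba].

## 2. Preliminaries

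### 2.1 The orbit

Kostant's convexity theorem [K] implies
$$
\langle X,Y\rangle\le\langle q(X),q(Y)\rangle\qquad(X,Y\in\mathfrak g). \tag{2.1}
$$
Hence $q$ is 1-Lipschitz and $\rho(X)=|q(X)-\xi|$. In particular, if $X=\operatorname{Ad}_\gamma q(X)$ and $\rho(X)<4r$, then $\Pi(X)=\operatorname{Ad}_\gamma\xi$.

Write $p_k=p_{\varpi_k}$, and define invariant two-forms on $\mathcal O$ by
$$
\sigma_k|_u([X,u],[Y,u])=-\langle p_k(u),[X,Y]\rangle .
$$
For a section $u$ of $P\times_G\mathcal O$ we have, in any trivialization,
$$
\Omega_k(u,A):=\langle p_k(u),F_A\rangle+\sigma_k(d_Au,d_Au)=u^*\sigma_k+d\langle p_k(u),A\rangle . \tag{2.2}
$$
Here $\sigma_k(d_Au,d_Au)$ is the form $(v,v')\mapsto\sigma_k(d_Au(v),d_Au(v'))$.

To check (2.2), write locally $u=\operatorname{Ad}_\gamma\xi$ and put $A^\gamma=\gamma^{-1}d\gamma+\operatorname{Ad}_\gamma^{-1}A$. Since $d_Au=\operatorname{Ad}_\gamma[A^\gamma,\xi]$, the structure equation gives $\Omega_k=d\langle\varpi_k,A^\gamma\rangle$. Subtracting the case $A=0$ proves (2.2). That case also shows that $\sigma_k$ is closed. Identity (2.2) involves only first derivatives of $u$, so it holds almost everywhere for Lipschitz $u$.

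Let $\iota_k:\operatorname{Im}\mathbb H\to\mathfrak g$ be a root homomorphism with $\iota_k\mathbf i=\alpha_k^\vee$. It multiplies lengths by $|\alpha_k^\vee|$. Put $t_k=m_k/|\alpha_k^\vee|^2$ and
$$
S_k(x)=\xi+t_k\,\iota_k(x-\mathbf i).
$$
The element $\xi-t_k\alpha_k^\vee$ commutes with the image of $\iota_k$. So $S_k$ is $\mathrm{SU}(2)$-equivariant and maps $S^2$ into $\mathcal O$.

The Bruhat decomposition of $\mathcal O$ has only even-dimensional cells, and its closed two-cells are the spheres $S_k(S^2)$ [BGG]. Evaluating at $\mathbf i$ on the vectors $[\mathbf k,\mathbf i]=2\mathbf j$ and $[\mathbf j,\mathbf i]=-2\mathbf k$ gives $S_k^*\sigma_l=-\frac12\delta_{kl}\operatorname{vol}_{S^2}$. Therefore $\pi_1(\mathcal O)=0$, and the *charge*
$$
[u]\mapsto\Big(\frac1{2\pi}\int_{S^2}u^*\sigma_k\Big)_k
$$
is an isomorphism $\pi_2(\mathcal O)\to\mathbb Z^I$.

By (2.2), the obstruction cocycle of a Lipschitz section $u$ over the two-skeleton of a cell decomposition is
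$$
c_k(Q)=\frac1{2\pi}\int_{\partial Q}\Omega_k(u,A)\in\mathbb Z. \tag{2.3}
$$
By obstruction theory [St, §§32–35], $(c_k)$ represents $(\mathfrak o_k)$. Conversely, every cellular cocycle representing $(\mathfrak o_k)$ comes from some section over the two-skeleton.

### 2.2 Elementary estimates

Let $\psi:\mathfrak g\to\mathfrak g$ be equivariant and Lipschitz. Computing in a gauge in which $A$ vanishes at a given point shows that $|d_A\psi(\Phi)|\le\operatorname{Lip}(\psi)|d_A\Phi|$ almost everywhere. In the same way, $|d(\rho(\Phi))|$ and $|d(q(\Phi))|$ are at most $|d_A\Phi|$.

For real forms, $|\beta\wedge\beta'|\le|\beta||\beta'|$ when $\beta$ has degree one. The Bianchi identity and Cauchy–Schwarz therefore give
$$
2\,\big|d\langle\psi(\Phi),F_A\rangle\big|=2\,\big|\langle d_A\psi(\Phi)\wedge F_A\rangle\big|\le\operatorname{Lip}(\psi)\,e_\epsilon. \tag{2.4}
$$
In particular $|J_k|\le Ce_\epsilon$.

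Suppose that $E_\epsilon\le\Lambda$ and $\overline{\rho(\Phi)}\le s/2$. On $\{\rho(\Phi)>s\}$ we have
$$(1+|\Phi|)^2\le C_s|\rho(\Phi)-\overline{\rho(\Phi)}|^{2n/(n-2)}.$$
The Sobolev–Poincaré inequality, followed by Cauchy–Schwarz, yields
$$
\int_{\{\rho(\Phi)>s\}}(1+|\Phi|)^2\le C_s\epsilon^{\frac n{n-2}},\qquad \int_{\{\rho(\Phi)>s\}}(1+|\Phi|)|F_A|\le C_s\epsilon^{\frac1{n-2}}. \tag{2.5}
$$

### 2.3 Cubulations

In this subsection $M$ is closed. A smooth triangulation gives a cubulation $K$ as follows. In a simplex with barycentric coordinates $\lambda_i$, the region where $\lambda_i$ is largest is a cube with coordinates $\lambda_l/\lambda_i$, $l\neq i$. These coordinates agree on common faces.

For $1/L\in\mathbb N$, let $K_L$ be the subdivision into cubes of coordinate side $L$, and let $K_L^p$ be its $p$-skeleton. The dual cell $Q^*$ of a $p$-cube $Q$ has mass at most $CL^{n-p}$. Each cube meets a bounded number of others. We orient complementary cells so that the three-cell followed by the $(n-3)$-cell is positive. An integer three-cocycle $c$ then gives the cycle $\sum c(Q)Q^*$, of class $[c]$.

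**Lemma 1.** There is a measure $\nu_L$ with $\nu_L(M)\le CL$ such that, for every smooth closed three-form $J$, the current $D_LJ=\sum_Q(\int_QJ)\,Q^*$ satisfies
$$
\Big|\int J\wedge\zeta-D_LJ(\zeta)\Big|\le\|d\zeta\|_\infty\int|J|\,d\nu_L .
$$

*Proof.* Let $\varphi_s$ equal $0$ on $[0,\frac12-s]$, equal $1$ on $[\frac12+s,1]$, and be affine in between. Parametrize each $n$-cube of $K_L$ by $[0,1]^n$. The maps
$$\mathsf H_t(x)=\big((1-t)x_i+t\varphi_s(x_i)\big)_i$$
fit together into a Lipschitz homotopy of $M$. Thus $\mathsf H_1^*J-J=d\beta$, where $\beta=\int_0^1\iota_{\partial_t}\mathsf H^*J\,dt$. Pointwise,
$$
|\iota_{\partial_t}\mathsf H^*J|\le CL\,(|J|\circ\mathsf H_t)\sum_{i<l}(1+\varphi_s'(x_i))(1+\varphi_s'(x_l)).
$$
The last sum has bounded mean on each cube. Hence $\|\beta\|_{L^1}\le\int|J|\,d\nu_{L,s}$ for a measure $\nu_{L,s}$ of mass at most $CL$, independent of $J$.

The coefficients of $\mathsf H_1^*J$ are $(J_{ilm}\circ\mathsf H_1)\,\varphi_s'(x_i)\varphi_s'(x_l)\varphi_s'(x_m)$. Changing variables in $x_i,x_l,x_m$ shows that $\mathsf H_1^*J\to D_LJ$ as $s\to0$. Take for $\nu_L$ a weak limit of $\nu_{L,s}$. ∎

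Compose the flows of finitely many vector fields spanning $TM$. This gives diffeomorphisms $\tau_v$, indexed by a small closed Euclidean ball $\mathcal B$, such that $\tau_0=\mathrm{id}$ and $v\mapsto\tau_v(x)$ is a submersion for every $x$. By Fubini's theorem, for every finite measure $\nu$ and Borel function $g\ge0$,
$$
\int_{\mathcal B}\int_Mg\circ\tau_v\,d\nu\,dv\le C\nu(M)\int_Mg. \tag{2.6}
$$

We also use the Federer–Fleming theorems [F2, 4.2.17, 4.4.2]. On a closed manifold, cycles of bounded mass subconverge to a cycle, and along the subsequence their classes eventually equal the class of the limit.

### 2.4 Doubling

If $\partial M\ne\emptyset$, let $\hat M$ be the double, with reflection $\mathsf r$ and any smooth metric extending that of $M$. In a collar, the folding map $\hat M\to M$ is $(x,t)\mapsto(x,|t|)$. Replace $|t|$ by a smooth nonnegative 1-Lipschitz function equal to $|t|$ for $|t|\ge s$. This gives a smooth map $\vartheta_s:\hat M\to M$ whose restriction to $M$ is homotopic to the identity.

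Restricting a cycle from $\hat M$ to the interior of $M$ restricts its class. Conversely, a cycle $T$ in $M$ has the double $T-\mathsf r_\#T$, of class $\vartheta_s^*[T]$. The double has no boundary because $\mathsf r$ is the identity on the support of the flat chain $\partial T$ [F2, 4.1.15].

## 3. Proof of Theorem A

First let $M$ be closed. We use two scales,
$$
L\simeq\epsilon^{1/(n-2)},\qquad \ell\simeq\sqrt{\epsilon L},
$$
chosen so that $1/L$ and $L/\ell$ are positive integers. Put
$$
g=|d_A\Phi|^2+\ell^2|F_A|^2+\ell^{-2}\mathbf 1_{\{\rho(\Phi)>r\}} .
$$
The energy bound and (2.5) give
$$
\int_Mg\le C\big(\epsilon+\ell^2/\epsilon+\epsilon L^2/\ell^2\big)\le CL .
$$
Call the two-cubes of $K_\ell$ contained in $K_L^2$ *small squares*. For a small square $S$, set
$$\mathcal E(S)=\int_Sg+\ell\int_{\partial S}g.$$

The measures
$$
L^{n-2}\sum_S\big(\mathcal H^2\llcorner S+\ell\,\mathcal H^1\llcorner\partial S\big),\qquad L^{n-3}\mathcal H^3\llcorner K_L^3,\qquad L^{-1}\nu_L
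$$
have bounded mass. By (2.6), after pulling back the bundle and the pair by a suitable $\tau_v$, we may assume that
$$
L^{n-2}\sum_S\mathcal E(S)\le CL,\qquad L^{n-3}\int_{K_L^3}|J_k|\le C,\qquad \int|J_k|\,d\nu_L\le CL. \tag{3.1}
$$
Undoing this pullback at the end changes only the constants.

**Lemma 2.** There is a Lipschitz section $u$ of $P\times_G\mathcal O$ over $K_L^2$ such that, for all small squares $S$ and all $k$,
$$
\Big|\int_S\big(\Omega_k(u,A)-b_k\big)\Big|\le C\mathcal E(S).
$$

*Proof.* Call an edge of a small square *good* if $\rho(\Phi)\le2r$ along it. Put $u=\Pi(\Phi)$ on the good edges. Extend $u$ over the remaining vertices and edges, using that $\mathcal O$ is connected. Fix a small constant $c_0>0$.

Suppose first that $\mathcal E(S)\ge c_0$. Since $\pi_1(\mathcal O)=0$, the section extends over $S$. By inserting spheres, we can change the numbers $\int_S\Omega_k$ independently by arbitrary multiples of $2\pi$. We can therefore make every error at most $2\pi\le C\mathcal E(S)$.

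Suppose now that $\mathcal E=\mathcal E(S)<c_0$. Rescale $S$ to $[0,1]^2$. In these coordinates,
$$
\int_S\big(|d_A\Phi|^2+|F_A|^2\big)+\int_{\partial S}\big(|d_A\Phi|^2+\mathbf 1_{\{\rho(\Phi)>r\}}\big)\le C\mathcal E .
$$
On an edge that is not good, either $\rho(\Phi)>r$ everywhere or $\rho(\Phi)$ oscillates by at least $r$. So all four edges are good if $c_0$ is small.

Trivialize $P|_S$ by parallel transport, first along the left edge and then horizontally. In this gauge
$$
A=\Big(\int_0^{x_1}F_{12}(t,x_2)\,dt\Big)dx_2,\qquad F_A=dA,\qquad \int_S|A|^2+\int_{\partial S}|A|^2\le C\mathcal E .
$$
The section $\Psi=\psi_{\varpi_k}(\Phi)$ is bounded, so $|d\Psi|\le C(|d_A\Phi|+|A|)$. It equals $p_k(u)$ on $\partial S$. By Stokes' theorem,
$$
\int_Sb_k=\int_{\partial S}\langle p_k(u),A\rangle-\int_S\langle d\Psi\wedge A\rangle=\int_{\partial S}\langle p_k(u),A\rangle+O(\mathcal E).
$$
Likewise $|du|\le C(|d_A\Phi|+|A|)$ along $\partial S$. The loop $u|_{\partial S}$ therefore has length at most $C\sqrt{\mathcal E}$. Coning it off in a normal chart of $\mathcal O$ gives a Lipschitz extension of area at most $C\mathcal E$. For this extension, (2.2) gives
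$$
\int_S\Omega_k(u,A)=\int_{\partial S}\langle p_k(u),A\rangle+O(\mathcal E).
$$
Subtracting the two formulas proves the lemma. ∎

Let $c_k$ be the obstruction cocycle (2.3) of $u$ on $K_L$. Then $T_k^\epsilon=\sum_Qc_k(Q)Q^*$ is a cycle of class $\mathfrak o_k$. For each two-cube $R$ of $K_L$, put
$$w_k(R)=\frac1{2\pi}\int_R(\Omega_k-b_k).$$
Stokes' theorem, Lemma 2 and (3.1) give
$$
c_k(Q)-\int_QJ_k=w_k(\partial Q),\qquad L^{n-2}\sum_R|w_k(R)|\le CL .
$$
It follows that
$$
\mathbb M(T_k^\epsilon)\le CL^{n-3}\Big(\int_{K_L^3}|J_k|+\sum_R|w_k(R)|\Big)\le C.
$$
Moreover $T_k^\epsilon-D_LJ_k$ is the boundary of $\sum_R\pm w_k(R)R^*$, which has mass at most $CL$. Lemma 1 and (3.1) now prove the theorem for closed $M$.

This argument used only the energy bound and the volume bound for $\{\rho(\Phi)>r\}$. Its constants do not depend on the bundle. If $\partial M\neq\emptyset$, fix the pair and take $s$ small. Then $\vartheta_s^*(\Phi,A)$ satisfies both bounds on $\hat M$, with larger uniform constants, and $\|\vartheta_s^*b-b\|_{L^1(M)}\le L$. Apply the closed case and restrict the resulting cycles. ∎

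## 4. Proof of Theorem B

**Lemma 3.** If $\eta=\sum n_k\varpi_k$ with $|n_k|\le m_k$, then $p_\eta$ is 1-Lipschitz for the distance of $\mathfrak g$.

*Proof.* Fix $\gamma\in G$ and put $v_k=\varpi_k-\operatorname{Ad}_\gamma\varpi_k$. By (2.1),
$$
\langle v_k,v_l\rangle=2\langle\varpi_k,\varpi_l\rangle-\langle\varpi_k,\operatorname{Ad}_\gamma\varpi_l\rangle-\langle\operatorname{Ad}_\gamma\varpi_k,\varpi_l\rangle\ge0 .
$$
Consequently
$$
|\eta-\operatorname{Ad}_\gamma\eta|^2=\sum n_kn_l\langle v_k,v_l\rangle\le\sum m_km_l\langle v_k,v_l\rangle=|\xi-\operatorname{Ad}_\gamma\xi|^2.
$$
The claim follows by equivariance. ∎

**Lemma 4.** For such $\eta$ and all small $s>0$, there is a bounded equivariant $(1+Cs)$-Lipschitz map $\tilde\psi:\mathfrak g\to\mathfrak g$ equal to $\psi_\eta$ on $\{\rho\le s\}$.

*Proof.* The projection $\Pi$ is $(1+Cs)$-Lipschitz on $\{\rho\le s\}$ [F1, 4.8(8)]. By Lemma 3, so is $p_\eta\circ\Pi$. Kirszbraun's theorem extends this map to $\mathfrak g$ with the same constant. Compose the extension with the projection onto the closed ball of radius $|\eta|$, and call the result $\psi'$. Then
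$$\tilde\psi(X)=\int_G\operatorname{Ad}_\gamma^{-1}\psi'(\operatorname{Ad}_\gamma X)\,d\gamma$$
has the required properties. ∎

**Part 1.** Apply the Federer–Fleming theorems to the cycles of Theorem A. If $M$ has boundary, do this on $\hat M$ before restricting.

**Part 2.** Pass to a subsequence along which the energy measures converge to $\mu$. Choose signs $\varsigma_k\in\{\pm1\}$, and apply Lemma 4 to $\eta=\sum\varsigma_km_k\varpi_k$. By (2.5),
$$\langle\tilde\psi(\Phi_j)-\psi_\eta(\Phi_j),F_{A_j}\rangle\to0\quad\text{in }L^1.$$
Hence $2\,d\langle\tilde\psi(\Phi_j),F_{A_j}\rangle\to4\pi\sum\varsigma_km_kT_k$. Using (2.4) and then letting $s\to0$, we obtain
$$
4\pi\Big|\sum_k\varsigma_km_kT_k\Big|\le\mu\qquad\text{for every choice of signs.} \tag{4.1}
$$
Represent all the $T_k$ on one oriented rectifiable set, with signed multiplicities $\theta_k$. Partition this set according to the signs of the $\theta_k$. On each piece, apply (4.1) with those signs. This gives $4\pi\sum m_k|T_k|\le\mu$.

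Since $|\psi_\eta|\le|\eta|$ for all $\eta\in\mathfrak z$, we have $|b|\le|F_A|$. Thus $|df_\epsilon|^2+|h_\epsilon|^2\le e_\epsilon$. Weak compactness and lower semicontinuity give limits $f,h$ with
$$(|df|^2+|h|^2)\operatorname{vol}\le\mu.$$
The two lower bounds for $\mu$ are mutually singular, so they add. Finally $\|dh_\epsilon\|_{L^1}\le C\sqrt\epsilon$ by (2.4), so $dh=0$.

**Part 3.** Recall that $Z=2\,d\langle\Phi,F_A\rangle$. If $\xi$ is regular, then $X=\psi_{q(X)}(X)$ whenever $\rho(X)\le r$. By (2.5), up to an error tending to zero in $L^1$, the form $\langle\Phi_j,F_{A_j}\rangle$ equals
$$
\langle q(\Phi_j),b\rangle=\langle\overline{q(\Phi_j)},b\rangle+\langle f_{\epsilon_j},h_{\epsilon_j}\rangle .
$$
Here $\overline{q(\Phi_j)}\to\xi$, and $f_{\epsilon_j}\to f$ strongly in $L^2$ by Rellich's theorem. Applying $2d$ and using $dh=0$ gives the first assertion.

For arbitrary $\xi$ we have $|X-\psi_\xi(X)|\le C\rho(X)$. If $\int\rho(\Phi_j)^2=o(\epsilon_j)$, then $\langle\Phi_j-\psi_\xi(\Phi_j),F_{A_j}\rangle\to0$ in $L^1$. This gives the second assertion. ∎

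## 5. Proof of Theorem C

Call a pair a *vacuum* on a set if $\Phi\in\mathcal O$ and $d_A\Phi=0$ there. A fixed vacuum has energy $O(\epsilon)$ on compact sets.

A smooth $\mathcal O$-valued section $u$ reduces the structure group to the stabilizer of $\xi$. Connections with $d_Au=0$ therefore exist, and they can be patched by partitions of unity.

### 5.1 The three-dimensional model

On $\mathbb R^3=\operatorname{Im}\mathbb H$, put $\hat x=x/|x|$ and $R=2|x|/\epsilon$. The BPS monopole [JT, §IV.1] is the smooth pair
$$
\phi_\epsilon=\Big(\coth R-\frac1R\Big)\hat x,\qquad a_\epsilon=\frac12\Big(1-\frac R{\sinh R}\Big)\hat x^{-1}d\hat x. \tag{5.1}
$$
It satisfies $*d_{a_\epsilon}\phi_\epsilon=\pm\epsilon F_{a_\epsilon}$ and $E_\epsilon=4\pi$. Replacing $\phi_\epsilon$ by $-\phi_\epsilon$ reverses the sign. On compact sets avoiding the origin, (5.1) is $O(\epsilon)$-close in $C^1$ to the vacuum $(\hat x,\frac12\hat x^{-1}d\hat x)$.

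**Lemma 5.** Let $B\subset\mathbb R^3$ be a closed ball with any constant metric. Let $(\Phi_0,A_0)$ be a vacuum near $\partial B$, with charge $\theta\in\mathbb Z^I$ on $\partial B$. There are pairs $(\Phi_s,A_s)$ on $B$, equal to $(\Phi_0,A_0)$ near $\partial B$, such that
$$
E_s(\Phi_s,A_s)\le4\pi\sum_km_k|\theta_k|+O(s)\qquad(s\to0).
$$

*Proof.* For each $k$ choose $|\theta_k|$ small round balls in $B$, all disjoint. In a ball of type $k$, take (5.1) at scale $s/t_k$. Use a fixed cutoff to interpolate to its limiting vacuum near the boundary of that ball. The resulting pair $(\phi,a)$ has $E_{s/t_k}\le4\pi+O(s)$.

The $G$-pair $(S_k(\pm\phi),\iota_ka)$ has charge $\mp1$ in the $k$th component and zero in the others. Its energy $E_s$ equals
$$|\alpha_k^\vee|^2\,t_k\,E_{s/t_k}(\phi,a)=m_kE_{s/t_k}(\phi,a).$$
Choose the signs so that the charges sum to $\theta$.

By §2.1, the boundary maps then extend to a smooth $\mathcal O$-valued map on the complement of the small balls. Patch connections preserving this map. The resulting vacuum is independent of $s$, so it contributes $O(s)$. ∎

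### 5.2 Polyhedral approximation

Until §5.5, $M$ is closed. Fix a smooth triangulation, and use it to identify $M$ with a polyhedron in some $\mathbb R^N$.

**Lemma 6.** Every cycle $T$ is a limit of homologous polyhedral cycles whose Riemannian masses converge to $\mathbb M(T)$.

*Proof.* The case $n=3$ is trivial. For $n>3$ we use two Euclidean results.

- For an integral current $X$, there are $C^1$ diffeomorphisms $\kappa_i$ and polyhedral chains $Y_i$ with $\mathbb M(\kappa_{i\#}X-Y_i)\to0$. Here $\kappa_i\to\mathrm{id}$ uniformly and $\operatorname{Lip}(\kappa_i^{\pm1})\to1$. Both $Y_i$ and $\kappa_i-\mathrm{id}$ are supported in shrinking neighbourhoods of $\operatorname{spt}X$ [F2, 4.2.20].
- If an integral current $X$ has polyhedral boundary and $\delta>0$, then $\partial X$ bounds a polyhedral chain of mass at most $C\mathbb M(X)+\delta$ within distance $\delta$ of $\operatorname{spt}X$. This is the deformation theorem on a fine grid [F2, 4.2.9], [Wh].

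By (2.6), for almost every $v$ the cycle $\tau_{v\#}T$ gives no mass to the $(n-1)$-skeleton. Taking $v$ small, we may assume this of $T$. By slicing, choose an integral current $X$, compactly supported in the union of the open $n$-simplices, with $\mathbb M(T-X)<\delta$.

Apply the first result in each simplex. Then $\kappa_{i\#}T\to T$, with convergence of Euclidean mass in each simplex. The Riemannian masses also converge, by Reshetnyak's continuity theorem [AFP, Theorem 2.39].

For large $i$, the current $\kappa_{i\#}T-Y_i$ has mass at most $C\delta$ and polyhedral boundary. Apply the second result to it in $\mathbb R^N$. Push the chain obtained into $M$ by a fixed piecewise linear neighbourhood retraction, and add $Y_i$. This gives a polyhedral cycle within $C\delta$ of $\kappa_{i\#}T$ in mass. Let $\delta\to0$. The classes eventually agree by §2.3. ∎

Finitely many polyhedral chains are simplicial in a common subdivision. We may therefore assume that
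$$T_k=\sum_\Delta\theta_k(\Delta)\,\Delta,$$
where $\Delta$ runs over the $(n-3)$-cubes of one cubulation $K$. Given $\delta>0$, subdivide $K$ so that on each $n$-cube the metric is within a factor $1+\delta$ of a constant metric.

The dual cell $\Delta^*$ is a union of three-dimensional pieces, one in each $n$-cube containing $\Delta$. Give each piece the quotient metric on $\mathbb R^n/T\Delta$ induced by the constant metric of its cube.

### 5.3 Concentration on the skeleton

The cocycle $\Delta^*\mapsto\theta(\Delta)$ represents $(\mathfrak o_k)$. By §2.1 it is the obstruction cocycle of a section $u$ over the dual two-skeleton.

Choose a small ball $B_\Delta$ in the interior of one piece of each $\Delta^*$. Extend $u$ over $\Delta^*\setminus\operatorname{int}B_\Delta$ by retracting onto $\partial\Delta^*$. Let $Y$ be the dual three-skeleton with these open balls removed. Extend $u$ to a neighbourhood of $Y$ and smooth it. We obtain a pair $(\Phi_0,A_0)$ on $M$ that is a vacuum near $Y$ and has charge $\theta(\Delta)$ on $\partial B_\Delta$.

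Modify its restriction to each $B_\Delta$ using Lemma 5. Extend these compactly supported modifications to $M$, with disjoint supports avoiding $Y$. The resulting pairs $(\Phi_s,A_s)$ equal $(\Phi_0,A_0)$ near $Y$, and their restrictions to the dual cells satisfy
$$
E_s\big((\Phi_s,A_s)|_{\Delta^*}\big)\le4\pi\sum_km_k|\theta_k(\Delta)|+O(s),\qquad \int_{\Delta^*}J_k(\Phi_s,A_s)=\theta_k(\Delta). \tag{5.2}
$$
The second identity follows from (2.3), since $b_k=\Omega_k$ on a vacuum.

Parametrize each $n$-cube by $[-1,1]^n$. Put $d_i=1-|x_i|$, and let $D$ be the third smallest of $d_1,\dots,d_n$. For $0<\lambda<1$, define $\kappa_\lambda$ by keeping the sign of each $x_i$ and replacing
$$
d_i\quad\text{by}\quad\min\Big\{1,\frac{d_i}{\max(\lambda,D)}\Big\}.
$$
These formulas agree on common faces. They define a Lipschitz map $M\to M$ preserving every cube, and
$$
|d\kappa_\lambda|\le\frac C{\max(\lambda,D)},\qquad \operatorname{vol}\{D\le t\}\le Ct^3 .
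$$

Parallel transport along the straight homotopy in each cube lifts $\kappa_\lambda$ to a Lipschitz equivariant map $P\to P$. Put $\lambda=\epsilon/s$, and let $(\Phi,A)$ be the pullback of $(\Phi_s,A_s)$ by this lift. Then $\Phi$ is Lipschitz, and $A,dA\in L^\infty$ in smooth local trivializations. The forms $d_A\Phi$, $F_A$, $b$ and $J_k$ are the corresponding pullbacks.

We estimate them in three regions, with $s$ fixed and $\epsilon\to0$.

*The region $D\ge\lambda$.* At most two coordinates of $\kappa_\lambda(x)$ are nonzero, so the image lies in the dual two-skeleton. The pair is a vacuum here, and $J_k=0$. Moreover $|F_A|\le CD^{-2}$, with $C$ independent of $s$. The energy is at most
$$C\epsilon\int_{\{D\ge\lambda\}}D^{-4}\le C\epsilon/\lambda=Cs.$$

*The region where at least four $d_i$ are less than $\lambda$.* Its volume is $O(\lambda^4)$, and $e_\epsilon\le C_s\epsilon^{-3}$. Its contributions to the energy and to $\|J_k\|_{L^1}$ tend to zero.

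*The region where exactly three $d_i$ are less than $\lambda$.* This is a union of tubes around the faces $\Delta$. In each tube, $\kappa_\lambda$ forgets the coordinates along $\Delta$ and dilates the other three by $1/\lambda$ onto $\Delta^*$. In dimension three this dilation turns $E_\epsilon$ into $E_{\epsilon/\lambda}=E_s$. So the tube has energy at most
$$
(1+C_n\delta)\,\mathcal H^{n-3}(\Delta)\,E_s\big((\Phi_s,A_s)|_{\Delta^*}\big).
$$
The same description and (5.2) show that its contribution to $J_k$ converges to $\theta_k(\Delta)\Delta$.

Altogether $J_k\to T_k$, and
$$
\limsup_{\epsilon\to0}E_\epsilon(\Phi,A)\le(1+C_n\delta)\,4\pi\sum_km_k\mathbb M(T_k)+Cs. \tag{5.3}
$$
The field $\Phi$ is bounded, and lies in $\mathcal O$ outside a set of volume $O_s(\epsilon^3)$. Hence $f_\epsilon\to0$ in $L^2$ and $\int(\rho+U)(\Phi)=O_s(\epsilon^3)$. Also
$$\|b\|_{L^1}\le C_s\int\max(\lambda,D)^{-2}\le C_s,$$
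so $h_\epsilon\rightharpoonup0$.

### 5.4 The diffuse terms

Smooth functions vanishing near $K^{n-3}$ are dense in $H^1$, because a cutoff at $D\simeq t$ has Dirichlet energy $O(t)$. So we first take $f$ and $a$ smooth and vanishing near $K^{n-3}$. For small $\epsilon$, on their supports $(\Phi,A)$ is a vacuum with curvature bounded independently of $\epsilon$. Set
$$
\Phi'=\Phi+\epsilon^{1/2}p_f(\Phi),\qquad A'=A+\epsilon^{-1/2}p_a(\Phi).
$$
The sections $p_\eta(\Phi)$, $\eta\in\mathfrak z$, are parallel and commute with one another. On these supports, therefore,
$$
d_{A'}\Phi'=\epsilon^{1/2}p_{df}(\Phi),\qquad F_{A'}=F_A+\epsilon^{-1/2}p_{da}(\Phi).
$$
There we also have $q(\Phi')=\xi+\epsilon^{1/2}f$ and $\Pi(\Phi')=\Phi$, so $b'=b+\epsilon^{-1/2}da$.

Thus the forms $J_k$ are unchanged, $f_\epsilon\to f-\bar f$ and $h_\epsilon\rightharpoonup da$. The energy increases by $\int(|df|^2+|da|^2)+O(\sqrt\epsilon)$.

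### 5.5 Conclusion

For fixed $\epsilon$, mollify $\Phi'$ and the difference between $A'$ and a smooth connection, using a partition of unity. The Higgs fields converge uniformly and in $H^1$. The connection forms converge in $L^4$, and their exterior derivatives converge in $L^2$. All the quantities in Theorem C therefore converge, and we may take the pairs smooth.

Now take a diagonal family. First let $\epsilon\to0$, then $s\to0$, then improve the approximations of $f$ and $a$, then let $\delta\to0$, and finally improve the polyhedral approximations. This is legitimate because the weak topologies involved are metrizable on sets of bounded energy.

If $f=0$, then $c_\epsilon\int U(\Phi)\to0$ at each fixed stage, so this convergence can be kept as well. Inequality (5.3) and §5.4 give the required upper bound for the energy. Theorem B gives the matching lower bound.

If $\partial M\ne\emptyset$, double the cycles and the bundle as in §2.4, and extend $f$ and $a$ in $H^1$. Apply the closed case, after subtracting the mean of the extension of $f$. The total energies converge to the total mass of the lower bound in Theorem B. Hence the energy measures converge to that lower bound, which gives no mass to $\partial M$. Restricting to $M$ completes the proof. ∎

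## 6. Proof of Theorem D

Let $w$ solve the minimal surface equation near $0\in\mathbb R^{n-3}$:
$$
\operatorname{div}(\nabla w/W)=0,\qquad W=\sqrt{1+|\nabla w|^2}.
$$
Let $M$ be a small closed ball about the origin of $\mathbb R_x^3\times\mathbb R_y^{n-3}$, with the metric
$$W(y)^{-2}|dx|^2+|dy|^2,$$
and let $\Sigma=M\cap\{x=0\}$. Write $(\phi,a)$ for the monopole (5.1) in the variable $x$, with either sign of $\phi$. Define
$$
\Phi=\phi,\qquad A=a+\epsilon^{-1}\phi\,dw .
$$
Then
$$d_A\Phi=d_a\phi,\qquad F_A=F_a+\epsilon^{-1}d_a\phi\wedge dw.$$
Since $0<1-|\phi|\le\epsilon/(2|x|)$, the required bounds on $\Phi$ hold. Also $Z=2\langle d_a\phi\wedge F_a\rangle\to4\pi\Sigma$, for the appropriate orientation of $\Sigma$.

Let $|\cdot|_0$ be the Euclidean norm in $x$. Then
$$
e_\epsilon=\epsilon^{-1}\big(W^2+W^4+W^2|\nabla w|^2\big)|d_a\phi|_0^2=2\epsilon^{-1}W^4|d_a\phi|_0^2 .
$$
The volume form is $W^{-3}dx\,dy$, and $2\epsilon^{-1}|d_a\phi|_0^2\,dx\to4\pi\delta_0$. Hence the energy is bounded, and
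$$
\mu=4\pi W\,\mathcal H^{n-3}\llcorner\Sigma,\qquad 2\epsilon^{-1}|d_A\Phi|^2\operatorname{vol}\to4\pi W^{-1}\mathcal H^{n-3}\llcorner\Sigma. \tag{6.1}
$$

**Minimality.** To any pair associate the connection $\mathbb A=A+\epsilon^{-1}\Phi\,dt$ on $M\times\mathbb R/\mathbb Z$. Its curvature satisfies $\epsilon|\mathbb F|^2=e_\epsilon$. Put
$$dx_4=dt+dw,\qquad \Xi=*_{(y,t)}(dx_4/W),$$
where the star is the Euclidean one in the variables $(y,t)$. The form $\Xi$ is simple, has unit length and has degree $n-3$. It is closed by the minimal surface equation. For every pair,
$$
|\langle\mathbb F\wedge\mathbb F\rangle\wedge\Xi|\le|\mathbb F|^2 .
$$

For our pair, $\mathbb F=F_a+\epsilon^{-1}d_a\phi\wedge dx_4$. The covectors $dx_1/W,\dots,dx_4/W$ are orthonormal, and orthogonal to the factors of $\Xi$. By the Bogomolny equation, $\mathbb F$ is self-dual or anti-self-dual in their span. So equality holds above, with a constant sign.

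Finally, $\int\langle\mathbb F\wedge\mathbb F\rangle\wedge\Xi$ is the same for all pairs with the same pullback to $\partial M$. Indeed, $\Xi$ is closed, and the Chern–Simons transgression form between two such connections pulls back to zero on the boundary. Our pair therefore minimizes $E_\epsilon$. In particular it is a stable critical point.

**(a)** Take Scherk's solution $w=\log(\cos y_1/\cos y_2)$, for which $W$ is not constant. Suppose that $\mu=|V|+|h|^2\operatorname{vol}$ with $V$ stationary and rectifiable. By (6.1), $h=0$ and $V$ is $\Sigma$ with density $4\pi W$. Stationarity gives $\int_\Sigma W\operatorname{div}_\Sigma X=0$ for all compactly supported tangential fields $X$. Thus $W$ is constant, a contradiction.

**(b)** Take $w$ linear with $W=\theta$. The metric is then flat, and (6.1) gives the claim.

**(c)** Let $\Theta$ be the coassociative form on $\mathbb R^7$, or the real part of the holomorphic volume form on $\mathbb C^3$. It is the restriction to $\{t=0\}$ of the Cayley form, respectively the associative form, $\hat\Theta$ on $\mathbb R^n\times\mathbb R_t$.

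The groups $\mathrm{Spin}(7)$ and $G_2$ act transitively on unit vectors. So there is a $\hat\Theta$-calibrated plane $\hat\Sigma$ that neither contains $\partial_t$ nor is orthogonal to it. In suitable linear coordinates,
$$\hat\Sigma=\{x=0,\ t=-w(y)\}$$
with $w$ linear and nonzero, and the Euclidean metric of $\mathbb R^n$ is $W^{-2}|dx|^2+|dy|^2$. Use this $w$ in the construction above.

We use the normal form of $\hat\Theta$ at a calibrated plane [HL]. For a suitable orientation of $\hat\Sigma^\perp$, the form $\hat\Theta-\operatorname{vol}_{\hat\Sigma}$ lies in the ideal generated by the self-dual two-forms of $\hat\Sigma^\perp$. When $n=6$, so does $*\hat\Theta$.

Choose the sign of $\phi$ so that $\mathbb F$ is anti-self-dual on $\hat\Sigma^\perp$. Then
$$\mathbb F\wedge\hat\Theta=\mathbb F\wedge\operatorname{vol}_{\hat\Sigma}=\pm*\mathbb F,$$
and $\mathbb F\wedge*\hat\Theta=0$ when $n=6$. Take the components not containing $dt$. After replacing $\Phi$ by $-\Phi$ if necessary, with $A$ unchanged, we get
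$$
*d_A\Phi=\epsilon F_A\wedge\Theta .
$$
When $n=6$ we also get $F_A\wedge\omega^2=0$, where $\omega$ is the Kähler form. These are the $G_2$ and Calabi–Yau monopole equations.

They imply $Z\wedge\Theta=2\epsilon^{-1}|d_A\Phi|^2\operatorname{vol}$. Passing to the limit with (6.1) gives $\Theta|_\Sigma=W^{-1}\operatorname{vol}_\Sigma$. Since $W>1$, the disc $\Sigma$ is not calibrated by $\Theta$. ∎
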